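# Normal forms and shear factorization for Hamiltonians with straight-line orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider polynomial Hamiltonians on $\mathbb R^{2n}$ whose flow is linear in time. Koch and Lomelí [4] stated a normal form for those that are nondegenerate and homogeneous of degree 4, and deduced that the time-one map is a product of two shears. We show that their normal form holds for $n\le 8$, even without nondegeneracy, and fails for every $n\ge 9$. Two shears do not suffice in general either. Our main result is that every such Hamiltonian of degree at most 4 has a triangular normal form, and that its time-one map is a product of at most $C$ shears, with $C$ independent of the dimension. The triangular form fails in every degree $\ge5$, and in high degree there need not be any linear invariant.

## 1. Introduction and main results

A basic problem about polynomial automorphisms is to decompose them into shears. Jung [1] solved it in the plane, and Moser [2] solved it for quadratic symplectic maps in every dimension. A natural next class consists of the symplectic maps $F$ for which $F-\mathrm I$ is a homogeneous polynomial. Such a map is the time-one map of a homogeneous Hamiltonian whose orbits are straight lines; see [3] and [4, Section 7].

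We write $x=(q,p)\in\mathbb R^{2n}$. The vector field of a Hamiltonian $H$ is $X=(\nabla_pH,-\nabla_qH)$. The following terminology is taken from [4].

**Definition 1.1.** $H$ is *affine-integrable* if its flow is $\Phi^t=\mathrm I+tX$. Such an $H$ is *nondegenerate* if $DX$ has rank $n$ at some point. A *shear* is the time-one map of a Hamiltonian that is invariant under the translations in some Lagrangian subspace.

So a shear takes the form $(q,p)\mapsto(q+\nabla K(p),p)$ in suitable linear symplectic coordinates. The complexity of a Hamiltonian can be measured as follows.

**Definition 1.2.** The *index* $\nu(H)$ is the smallest $k$ such that $DX(x_1)\cdots DX(x_k)=0$ for all $x_1,\dots,x_k$. If there is no such $k$, then $\nu(H)=\infty$.

Moser's theorem implies that homogeneous affine-integrable Hamiltonians of degree 3 have index at most 2. For degree 4, Koch and Lomelí [4] considered the Hamiltonians

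$$H(q,p)=K(\bar p)+Q^\top V(\bar p)+P^\top W(\bar p),\qquad q=(Q,\bar q),\quad p=(P,\bar p),\tag{1.1}$$

where $Q,P\in\mathbb R^d$ and $0\le d<n$. These have index at most 3. Theorem 1.9 of [4] asserts that every nondegenerate homogeneous affine-integrable Hamiltonian of degree 4 is linear-symplectically conjugate to one of the form (1.1). Theorem 1.10 of [4] asserts that its time-one map is a product of two shears.

Both assertions are false in general. We first determine the dimensions in which the normal form is valid.

**Theorem 1.3.**

(a) *If $n\le8$, then every homogeneous affine-integrable Hamiltonian of degree 4 on $\mathbb R^{2n}$ is linear-symplectically conjugate to one of the form (1.1).*

(b) *If $n\ge9$, this fails, even for nondegenerate Hamiltonians. For $n=9$ a counterexample is*

$$H=z_1\,z^\top bz+z^\top\mathrm{adj}(a)\,z,\qquad q=(a,y),\quad p=(b,z),\tag{1.2}$$

*where $y,z\in\mathbb R^3$, and $a,b$ are symmetric $3\times3$ matrices, paired by the trace.*

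**Remark 1.** The gap in [4] is in equation (5.5). There, an identity derived for functions $F$ that Poisson-commute with $H$ is applied to $\partial_uF$, which need not commute with $H$. Nothing below depends on that step.

Replacing 3 by a larger bound on the index does not repair the statement.

**Theorem 1.4.** *For every $k\ge4$ there is a nondegenerate homogeneous affine-integrable Hamiltonian of degree 4, with $n=2^{k+1}+2k+2$, whose index exceeds $k$ and whose time-one map is not a product of two shears.*

The next two theorems hold in all dimensions. They assume neither nondegeneracy nor homogeneity.

**Theorem 1.5.** *Let $H$ be an affine-integrable polynomial of degree at most 4. Then $\nu(H)<\infty$, and after an orthogonal symplectic change of variables,*

$$H(q,p)=K(p)+\sum_{j=1}^n q_jV_j(p_1,\dots,p_{j-1}).\tag{1.3}$$

The finiteness of the index is essentially known, in a different language. The equation that characterizes homogeneous affine-integrable quartics also describes hyper-Kähler symmetric spaces (Alekseevsky and Cortés [5]). Kath and Olbrich [6] proved that the associated Lie algebras are nilpotent. Their paper also contains essentially the example on $\mathbb R^8$ given in [4]. We include a short proof.

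The form (1.3) gives at once a factorization into $n$ shears. Our main result is that the number of factors can be bounded independently of $n$, although the index cannot.

**Theorem 1.6.** *There is an absolute constant $C$ such that, for every $n$, the time-one map of every affine-integrable polynomial of degree at most 4 on $\mathbb R^{2n}$ is a product of at most $C$ polynomial shears. In particular, this applies to every symplectic map $F$ with $F-\mathrm I$ homogeneous of degree 3.*

The bound on the degree in Theorem 1.5 is optimal.

**Theorem 1.7.** *For every $m\ge5$ there is a homogeneous affine-integrable Hamiltonian of degree $m$ with infinite index. It is not linear-symplectically conjugate to any Hamiltonian (1.3). For $m\ge6$ it can be chosen nondegenerate.*

A homogeneous Hamiltonian (1.3) of degree $\ge2$ conserves $p_1$. In high degree, even this first step of the reduction can fail.

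**Theorem 1.8.** *There is a homogeneous affine-integrable Hamiltonian that conserves no nonzero linear function.*

De Bondt [7] constructed homogeneous vector fields $f$ with $(Df)f=0$ and without linear invariants. We borrow his idea of using nonlinear invariants as parameters, but we need the stronger property $(Df)^2=0$.

Several questions remain open. We have not computed $C$, and our only lower bound is $C\ge3$. We do not know whether a factorization into shears always exists in degree $\ge5$, or whether a nondegenerate Hamiltonian of degree 5 can have infinite index. The smallest possible degree in Theorem 1.8 is also unknown.

Theorem 1.5 is proved in Section 3, and Theorem 1.3(a) in Section 4. Section 5 contains the examples for Theorems 1.3(b), 1.4 and 1.7. Theorems 1.8 and 1.6 are proved in Sections 6 and 7.

## 2. Basic properties

From now on all Hamiltonians are polynomials. Let $\omega$ be the symplectic form on $E=\mathbb R^{2n}$. The symbol $\perp$ refers to $\omega$.

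$H$ is affine-integrable if and only if $X$ is constant along orbits, that is, $\{\partial_uH,H\}=0$ for all $u$. As in [4, Section 2], we apply $\partial_v$ and separate the parts that are symmetric and antisymmetric in $(u,v)$. This gives

$$\{\partial_u\partial_vH,H\}=0,\qquad (DX)^2=0.\tag{2.1}$$

**Lemma 2.1.** *If $H$ is affine-integrable of degree at most 4, then its homogenization $\tilde H(q_0,p_0,x)=p_0^4H(x/p_0)$ is affine-integrable on $\mathbb R^{2n+2}$.*

**Proof.** The coordinate $p_0$ is conserved. For $p_0\ne0$, the point $x/p_0$ follows an orbit of $H$ at constant speed, and $\dot q_0$ is $p_0^3$ times the value of $4H-x\cdot\nabla H$ at this point. The latter function is constant along orbits of $H$, since $\nabla H$ is constant and orthogonal to $X$. The case $p_0=0$ follows by continuity. QED

For the rest of this section, let $H$ be affine-integrable and homogeneous of degree 4. Write $X(x)=\langle x,x,x\rangle$ with a symmetric trilinear product. Then $\omega(a,\langle b,c,d\rangle)$ is symmetric in all four arguments. Define

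$$R_{ab}\,c=\langle a,b,c\rangle,\qquad R_a=R_{aa},\qquad \mathfrak h=\mathrm{span}\{R_{ab}\}\subset \mathrm{sp}(E).$$

Thus $DX(x)=3R_x$. The first identity in (2.1) says that each $A\in\mathfrak h$ is a derivation of the triple product. Equivalently,

$$[A,R_{ab}]=R_{Aa,b}+R_{a,Ab}.\tag{2.2}$$

In particular, $\mathfrak h$ is a Lie algebra. The second identity in (2.1) and its polarizations read

$$R_x^2=0,\qquad R_xR_{xw}=-R_{xw}R_x,\qquad R_xR_w+R_wR_x=-4R_{xw}^2.\tag{2.3}$$

Applying the derivation $R_{wv}$ to $\langle a,b,c\rangle$, and regarding the result as a function of $v$, we obtain

$$R_{\langle a,b,c\rangle,w}=R_{bc}R_{aw}+R_{ca}R_{bw}+R_{ab}R_{cw},\qquad R_{X(x),w}=3R_xR_{xw}.\tag{2.4}$$

In particular $R_{X(x),x}=0$. So the function $Z(x,y)=R_yX(x)$ satisfies

$$Z(x,y+sx)=Z(x,y),\qquad s\in\mathbb R.\tag{2.5}$$

Set $E_0=E$ and $E_{j+1}=\mathfrak hE_j$. The index is the first $k$ with $E_k=0$. The spaces $E_1$ and $E_2$ are spanned by the values of $X$ and $Z$, respectively, and $E_1^\perp$ is the common null space of $\mathfrak h$.

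**Lemma 2.2.** *An iterated product of $2j+1$ vectors belongs to $E_j$. If the vectors lie in a plane and $j\ge3$, then the product is zero.*

**Proof.** By (2.4) and induction, the product is a linear combination of terms $R_{a_1b_1}\cdots R_{a_jb_j}c$, where $a_i,b_i,c$ are among the given vectors. This proves the first claim.

For the second, it suffices by polarization to show that $R_{y'}Z(x,y)=0$ whenever $x,y,y'$ lie in a plane. Generically $y=sx+\lambda y'$. Then (2.5) gives $R_{y'}Z(x,y)=\lambda^2R_{y'}^2X(x)=0$. QED

## 3. Proof of Theorem 1.5

Assume first that $H$ is homogeneous of degree 4. Following [5], let $\mathfrak p=E\oplus E$ and $\mathfrak g=\mathfrak h\oplus\mathfrak p$. Extend the bracket of $\mathfrak h$ by

$$[A,(a,b)]=(Aa,Ab),\qquad [(a,b),(c,d)]=R_{ad}-R_{bc}.$$

The Jacobi identity follows from (2.2) and the symmetry of the triple product.

Let $\kappa$ be the Killing form of $\mathfrak g$. For $\xi=(a,b)$ we have

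$$(\mathrm{ad}\,\xi)^2(c,d)=(R_{ab}c-R_ad,\;R_bc-R_{ab}d),$$

and this map has trace zero on $\mathfrak p$. Since $\mathrm{ad}\,\xi$ interchanges $\mathfrak h$ and $\mathfrak p$, we get $\kappa(\xi,\xi)=0$ and $\kappa(\mathfrak p,\mathfrak h)=0$. So $\mathfrak p$ lies in the kernel of $\kappa$. This kernel is an ideal and $\mathfrak h=[\mathfrak p,\mathfrak p]$, so $\kappa=0$.

By Cartan's criterion, $\mathfrak g$ is solvable. By Lie's theorem, $\mathfrak h\subset[\mathfrak g,\mathfrak g]$ acts on the complexification of $\mathfrak g$ by strictly triangular matrices. Hence $\nu(H)<\infty$.

For general $H$ of degree at most 4, apply this to $\tilde H$. At a point with $p_0=1$, the derivative of its vector field preserves the hyperplane $\delta p_0=0$, annihilates the $q_0$-axis, and induces $DX(x)$ on the quotient. Thus $\nu(H)\le\nu(\tilde H)<\infty$.

It remains to prove the following symplectic version of a standard fact about strongly nilpotent Jacobians [8].

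**Lemma 3.1.** *$H$ has finite index if and only if it takes the form (1.3) in some linear symplectic coordinates. These can be chosen orthonormal.*

**Proof.** For (1.3), the matrices $DX(x)$ are strictly triangular in the order $p_1,\dots,p_n,q_n,\dots,q_1$. So the index is finite.

Conversely, assume that the index is finite. We construct isotropic subspaces $0=L_0\subset\dots\subset L_n$ with $\dim L_j=j$ and $DX(x)L_j\subset L_{j-1}$. Given $L_{j-1}$, the maps induced by the $DX(x)$ on $L_{j-1}^\perp/L_{j-1}$ have a common nonzero null vector. Adjoining it gives $L_j$.

Choose orthonormal symplectic coordinates in which $L_j$ is spanned by the axes of $q_1,\dots,q_j$. Then $\partial H/\partial q_j$ is independent of $q$ and of $p_j,\dots,p_n$. This is (1.3). QED

## 4. Quartic Hamiltonians in low dimensions

Here we prove Theorem 1.3(a). Let $H\neq0$ be affine-integrable and homogeneous of degree 4. Let $k\ge1$ be the largest integer with $E_k\ne0$. Then $E_k$ is contained in the isotropic subspace $L=E_1\cap E_1^\perp$.

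**Lemma 4.1.** *If $E_3=0$, then $H$ is linear-symplectically conjugate to a Hamiltonian (1.1).*

**Proof.** We have $\mathfrak hL=0$ and $\mathfrak hL^\perp=\mathfrak h(E_1+E_1^\perp)=E_2\subset L$. Choose coordinates in which $L$ is the $\bar q$-space, so that $L^\perp=\{\bar p=0\}$.

The first relation and homogeneity show that $H$ is independent of $\bar q$. The second shows that the Hessian of $H$ vanishes on $L^\perp\times L^\perp$. So $H$ is affine in $(Q,P)$. QED

**Lemma 4.2.** *If $E_3\ne0$, then $n\ge9$.*

**Proof.** First we show that $\dim E_k\ge3$. Consider the nonzero multilinear form

$$T=\omega(u,R_{a_1b_1}\cdots R_{a_kb_k}c).$$

If $v$ is any one of its arguments, then $T=\pm\omega(v,\pi)$, where $\pi$ is an iterated product of the other $2k+1$ arguments. This follows from the symmetry of $\omega(a,\langle b,c,d\rangle)$. By Lemma 2.2, $\pi\in E_k$, so $T$ vanishes when any argument lies in $E_k^\perp$. Hence $T$ is nonzero on a linear complement of $E_k^\perp$. Since $k\ge3$, Lemma 2.2 shows that this complement has dimension at least 3.

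Next consider $\Theta(x,y,x')=\omega(Z(x,y),X(x'))$. It is not identically zero, since $E_2\not\subset E_1^\perp$. Choose a 3-dimensional subspace $U$ on which $\Theta\neq0$, and identify it with $\mathbb R^3$.

The function $\Theta$ is symmetric in $(x,x')$ and quadratic in $y$. By (2.5), it depends on $y$ only modulo $x$ and $x'$. Thus, on $U$,

$$\Theta(x,y,x')=\det(x,y,x')^2B(x,x').$$

Here $B$ is a polynomial, because the components of $x\times x'$ are coprime. Comparing degrees, $B$ is a nonzero symmetric bilinear form.

Let $W$ and $W'$ be the spans of the vectors $X(x')$ and $Z(x,y)$, respectively, with arguments in $U$. The rank of $\omega$ on $W'\times W$ is the dimension of the span of the cubic forms $x'\mapsto\Theta(x,y,x')$. If $B=x_1x_1'$, this span consists of $x_1'$ times all quadratic forms, so the rank is 6. A general $B$ can be diagonalized and then degenerated to a multiple of $x_1x_1'$ by rescaling two basis vectors. The rank cannot increase in the limit, so it is always at least 6.

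The space $W'$ is isotropic. Indeed, for generic $x,y,x',y'\in U$, the planes spanned by $x,y$ and by $x',y'$ meet in a line. By (2.5) we may then assume that $y'=\lambda y$, which gives

$$\omega(Z(x,y),Z(x',y'))=-\lambda^2\omega(X(x),R_y^2X(x'))=0.$$

Consequently $W+W'\subset E_1$ contains a symplectic subspace $S$ of dimension 12. The symplectic space $S^\perp$ contains the isotropic subspace $E_k$, so $\dim S^\perp\ge6$. Thus $2n\ge18$. QED

Theorem 1.3(a) follows from these two lemmas.

## 5. The examples from Theorems 1.3, 1.4, and 1.7

**Proof of Theorem 1.3(b).** Let $G=z^\top\mathrm{adj}(a)z$. The equations of motion for (1.2) are $\dot z=0$ and

$$\dot a=z_1zz^\top,\qquad \dot b=-\nabla_aG,\qquad \dot y=2z_1bz+(z^\top bz)e_1+2\,\mathrm{adj}(a)z.$$

Use an orthonormal frame whose third vector is parallel to $z$. In this frame $G=|z|^2(a_{11}a_{22}-a_{12}^2)$, and $a_{33}$ is the only entry of $a$ that moves. Neither $\nabla_aG$ nor $\mathrm{adj}(a)z$ involves $a_{33}$. Furthermore $(\nabla_aG)z=0$, so $bz$ is constant. Thus $X$ is constant along orbits.

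Suppose $z_1\ne0$. Then $\dot a$ depends only on $z$ and has rank 3. Next, $\dot b$ is independent of $b$ and has rank 3 in $a$. Finally, $\dot y$ has rank 3 in $b$. So $H$ is nondegenerate.

The vector field has no $z$-component, and $\mathrm{adj}(s\,zz^\top+t\,z'z'^\top)=st\,(z\times z')(z\times z')^\top$. Therefore

$$D^2H(x'')\big(X(x),X(x')\big)=z_1z_1'\det(z,z',z'')^2.$$

Since $X(x)=\frac13DX(x)x$, this shows that $DX(x)DX(x'')DX(x')$ is not identically zero. So $\nu(H)>3$, which excludes (1.1). For $n>9$, add $p_{10}^4+\dots+p_n^4$. QED

For Theorem 1.4 we need an obstruction to factoring into two shears.

**Lemma 5.1.** *Let $H$ be affine-integrable and homogeneous of degree 4. If its time-one map is a product of two shears, then $A_1[A_2,A_3]A_4=0$ for all $A_i\in\mathfrak h$.*

**Proof.** Let $\mathrm I+X=F_1\circ F_2$ with $F_i=\mathrm I+X_i$. Here $X_i$ takes values in a Lagrangian subspace $L_i$ and is constant along $L_i$. Taking inverses gives $\mathrm I-X=(\mathrm I-X_2)\circ(\mathrm I-X_1)$.

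Hence $X\equiv X_2$ modulo $L_1$, and $X\equiv X_1$ modulo $L_2$. It follows that $E_1\subset L_1+L_2$, that $\mathfrak hL_2\subset L_1$, and that $\mathfrak hL_1\subset L_2$.

The commutator $[A_2,A_3]$ therefore preserves each $L_i$. As an element of $\mathfrak h$, it also maps each $L_i$ into the other. So it maps $E_1$ into $L_1\cap L_2=(L_1+L_2)^\perp\subset E_1^\perp$. QED

A *Jacobi–Jordan algebra* [9] is a commutative algebra in which $u\,u^2=0$ for all $u$. Let $L_u$ denote multiplication by $u$. Polarization gives the first of the identities

$$L_{uv}=-L_uL_v-L_vL_u,\qquad L_{u^2}=-2L_u^2,\qquad L_u^3=0.\tag{5.1}$$

The other two follow by taking $v=u$ and $v=u^2$.

**Lemma 5.2.** *Let $N$ be a Jacobi–Jordan algebra with a nondegenerate symmetric form satisfying $(uv|w)=(u|vw)$. Let $q,p\in N$ be conjugate with respect to this form, and let $(\xi,\eta)$ be another canonical pair. Then*

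$$H_N=\eta+\tfrac12(p|p)+(q|p^2)-(q^2|p^2)-\tfrac13\xi\,(p|p^2)$$

*is affine-integrable, and its homogenization is nondegenerate.*

**Proof.** The equations of motion are

$$\dot\xi=1,\quad\dot\eta=\tfrac13(p|p^2),\quad \dot q=p+2qp-2q^2p-\xi p^2,\quad \dot p=-p^2+2qp^2.$$

Put $r=qp^2$ and $s=q^2p^2$. From (5.1) we get $p\dot p=0$ and $p^2\dot q=0$. Hence $\ddot p=0$ and $\ddot\eta=0$. We also get

$$p\dot q=p^2-r+s,\qquad q\dot p=-r-s,\qquad p(q\dot q)=\tfrac12(s-r),\qquad q^2\dot p=-s.$$

Therefore

$$\ddot q=\dot p+2p\dot q+2q\dot p-4p(q\dot q)-2q^2\dot p-p^2=0.$$

Consider the point where $p_0=1$ and all other coordinates vanish. There the Hessian of $\tilde H_N$ is that of $p_0^3\eta+\frac12(p|p)$. It has rank $\dim N+2$, which is the number of degrees of freedom. QED

**Proof of Theorem 1.4.** Let $U=\mathbb R^k$, and let $\Lambda$ be its exterior algebra. Equip $N=U\oplus\Lambda\oplus\Lambda^*\oplus U^*$ with the symmetric form given by the natural pairings. Define the product by requiring that $(w|w'w'')$ be symmetric and that

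$$(w|w^2)=6\,b(u\wedge a),\qquad w=(u,a,b,\upsilon).$$

Then $(w^2|w^2)=8\,b(u\wedge u\wedge a)=0$. Taking the gradient gives $w\,w^2=0$, so $N$ is a Jacobi–Jordan algebra. For $u\in U$ we have $u^2=0$, and $L_u$ acts on $\Lambda$ by $a\mapsto u\wedge a$.

Let $H=\tilde H_N$, so that $n=2^{k+1}+2k+2$ and $\dot p=-p_0p^2+2qp^2$. Let $x_u$ be the point with $p_0=1$, $p=u\in U$, and all other coordinates zero. Then $DX(x_u)$ induces the map $-2L_u$ on the $p$-component.

Take a basis $u_1,\dots,u_k$ of $U$. The product of the $k$ matrices $DX(x_{u_i})$ is nonzero, so $\nu(H)>k$. The first four of them violate the conclusion of Lemma 5.1, since $u_1\wedge u_2\wedge u_3\wedge u_4\ne0$. QED

**Proof of Theorem 1.7.** For $m=5$, let $y,z\in\mathbb R^3$, and let $A,B$ be $3\times3$ matrices, paired by $\mathrm{tr}(AB)$. Take $q=(A,y)$, $p=(B,z)$, and

$$H=\det(z,Az,Bz).$$

With $\Lambda_zA=z\,(z\times Az)^\top$, the equations of motion are $\dot z=0$ and

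$$\dot A=\Lambda_zA,\qquad \dot B=\Lambda_zB,\qquad \dot y=Az\times Bz+A^\top(Bz\times z)+B^\top(z\times Az).$$

Both $\dot A$ and $\dot B$ annihilate $z$, and their transposes annihilate every vector orthogonal to $z$. So $X$ is constant along orbits.

At points where $A=B=0$, the matrix $DX$ induces $\Lambda_z$ on the $A$-component. We have

$$\Lambda_{e_1}(e_3e_1^\top)=-e_1e_2^\top,\qquad \Lambda_{e_2}(e_1e_2^\top)=-e_2e_3^\top,\qquad \Lambda_{e_3}(e_2e_3^\top)=-e_3e_1^\top.$$

Thus $\Lambda_{e_3}\Lambda_{e_2}\Lambda_{e_1}$ has the eigenvalue $-1$, and $\nu(H)=\infty$.

For $m\ge6$, let $y,z\in\mathbb R^2$, and let $a,b\in\mathbb R^3$ be paired by $(a|b)=a_1b_3-2a_2b_2+a_3b_1$. The map $\gamma(z)=(z_1^2,z_1z_2,z_2^2)$ satisfies $(\gamma(z)|\gamma(w))=(z_1w_2-z_2w_1)^2$. Take $q=(a,y)$, $p=(b,z)$, and

$$H=z_1^{m-6}\alpha\beta,\qquad \alpha=(a|\gamma(z)),\quad\beta=(b|\gamma(z)).$$

Then $\dot a=z_1^{m-6}\alpha\gamma$ and $\dot b=-z_1^{m-6}\beta\gamma$. So $\alpha$, $\beta$ and their first $z$-derivatives are conserved, and $H$ is affine-integrable.

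At points where $a=b=0$ and $z_1=1$, the matrix $DX$ induces the map $a\mapsto(a|\gamma)\gamma$. The product of these maps for $z=(1,0)$ and $z=(1,1)$ has the eigenvalue 1. So $\nu(H)=\infty$.

Near a generic point, $X$ determines $z_2/z_1$, $z_1^{m-4}\alpha$, $z_1^{m-4}\beta$, and

$$\dot y_1+(z_2/z_1)\dot y_2=(m-2)z_1^{m-7}\alpha\beta.$$

Hence it determines the five independent functions $z_1,z_2,\alpha,\beta,\dot y_2$. Since $n=5$, $H$ is nondegenerate.

In both cases, Lemma 3.1 excludes the form (1.3). QED

## 6. Linear invariants

The example for Theorem 1.8 is built in two steps.

**Lemma 6.1.** *There is a vector space $M\neq0$ and a polynomial map $e:M\times M\to M$, homogeneous in each argument, whose values span $M$ and which satisfies*

$$e(m,m')=e(m',m),\qquad e(m,m)=0,\qquad D_me(m,m')\,e(m,m'')=0.$$

**Proof.** Equip $\Lambda^2\mathbb R^4$ with the symmetric form $(v|w)=v\wedge w\in\Lambda^4\mathbb R^4\cong\mathbb R$, of signature $(3,3)$. Let $M$ consist of the arrays $m=(m_{\alpha i})$ of elements of $\Lambda^2\mathbb R^4$, with $1\le\alpha\le4$ and $1\le i\le3$. Define $\sigma(m)\in\mathbb R^4$ by $\sigma_\alpha=\sum_i(m_{\alpha i}|m_{\alpha i})$.

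Given $m$ and $m'$, put $\tau=\sigma(m)\wedge\sigma(m')$. Let $\mu_\alpha,\mu'_\alpha\in\mathbb R^3$ have the components $(m_{\alpha i}|\tau)$ and $(m'_{\alpha i}|\tau)$. Set

$$e(m,m')_{\alpha i}=(\mu_\alpha\times\mu'_\alpha)_i\,\tau.$$

The first two identities are clear.

For the third, note that $e(m,m')$ depends on $m$ only through $\sigma(m)$ and the products $\sigma(m)\wedge m_{\alpha i}$. The derivative of $\sigma$ in the direction $e(m,m'')$ vanishes, because a cross product is orthogonal to its factors. The derivative of $\sigma(m)\wedge m_{\alpha i}$ then vanishes too, because $\sigma(m)\wedge\sigma(m)\wedge\sigma(m'')=0$.

If $\tau\ne0$ is a null vector, then $(v|v)$ and $(v|\tau)$ can be prescribed arbitrarily. So we may prescribe linearly independent $\sigma(m),\sigma(m')$ together with all $\mu_\alpha,\mu'_\alpha$. Hence the values of $e$ span $M$. QED

**Proof of Theorem 1.8.** Let $\gamma(m)=e(\cdot,m)$, and let $\mathcal A$ be the finite-dimensional space spanned by these functions. Since $e$ is symmetric, there is a symmetric bilinear map $\Gamma:\mathcal A\times\mathcal A\to M$ with $\Gamma(a,\gamma(m))=a(m)$. By Lemma 6.1, we have at every point $m$

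$$\Gamma(\gamma,\gamma)=0,\qquad \Gamma(\gamma,D\gamma\,v)=0,\qquad D\gamma\;\Gamma(a,\gamma)=0\qquad(v\in M,\ a\in\mathcal A).\tag{6.1}$$

Fix $N>\dim M$. For $u=(a_1,\dots,a_N)\in\mathcal A^N$ define

$$m(u)=\sum_i\Gamma(a_i,a_i),\qquad g(u)=\gamma(m(u)),\qquad w_i(u)=\Gamma(a_i,g(u)).$$

The vectors $\Gamma(a,a)$ span $M$, so the image of $u\mapsto m(u)$ has interior points. Hence the values of $g$ span $\mathcal A$.

Call a homogeneous polynomial map $c:\mathcal A^N\to\mathbb R^N$ *admissible* if it is a polynomial in $g,w_1,\dots,w_N$ and satisfies $\sum_ic_iw_i=0$. Since $N>\dim M$, Cramer's rule provides a nonzero admissible $c$. For admissible $c$, define $f=(c_1g,\dots,c_Ng)$.

We claim that $(Df)^2=0$. Let $\delta=Df(u)v$. Differentiating $\sum_i\Gamma(a_i,f_i)=0$ in the direction $v$ gives

$$Dm\,\delta=2\sum_i\Gamma(a_i,\delta_i)=-2\,\Gamma\Big(\sum_ic_iv_i,\,g\Big).$$

The third identity in (6.1) now gives $Dg\,\delta=0$. The first two give $\Gamma(\delta_i,g)=0$, and so $Dw_i\,\delta=0$. Therefore $Df\,\delta=0$, as claimed.

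Next we arrange that the values of $f$ span $\mathcal A^N=\mathbb R^N\otimes\mathcal A$. Fix a nonzero admissible $c$. For $R\in\mathrm O(N)$, the map $c^R(u)=Rc(R^{-1}u)$ is admissible too. Let $f^R$ be the corresponding vector field.

The values of all the $f^R$ span an $\mathrm O(N)$-invariant subspace, which must have the form $\mathbb R^N\otimes\mathcal A'$. Here $\mathcal A'$ contains $g(u)$ whenever $c(u)\ne0$, so $\mathcal A'=\mathcal A$. Choose $R_0,\dots,R_J$ such that the values of the $f^{R_j}$ already span.

By (6.1) we have $\dim\mathcal A\ge2$, so $g$ has two linearly independent components $g_1,g_2$. Choose $l>\deg f$, and replace $c$ by the admissible map

$$\sum_{j=0}^J g_1^{jl}g_2^{(J-j)l}c^{R_j}.$$

Suppose that a linear functional $\ell$ annihilates the new $f$. Then $\sum_jg_1^{jl}g_2^{(J-j)l}\ell(f^{R_j})=0$. Some irreducible polynomial divides $g_1$ and $g_2$ to different orders, and it divides the nonzero terms of this sum to pairwise different orders. So all terms vanish, and $\ell=0$.

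If $f$ is constant along some direction, we pass to the quotient by this direction. This preserves $(Df)^2=0$ and the spanning property. After finitely many steps no such direction remains.

Now let $H(q,p)=p^\top f(q)$. By homogeneity $(Df)f=0$. Differentiating, we get $\partial_fDf=-(Df)^2=0$. So $f$ and $Df$ are constant along orbits, and $\dot p=-Df^\top p$ is constant as well. Thus $H$ is affine-integrable.

A conserved linear function corresponds to a direction $(u,v)$ with $p^\top Df(q)u+v^\top f(q)=0$ for all $q,p$. By construction this forces $u=v=0$. QED

## 7. Elementary factorization

We say that a symplectic map $G$ *covers* a map $\psi$ of $\mathbb R^n$ if the $p$-component of $G(q,p)$ is $\psi(p)$. The *cost* of $\psi$ is the smallest number of polynomial shears whose product covers $\psi$. The cost is subadditive under composition. It is unchanged by inversion and by linear changes of the coordinates $p$.

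A polynomial symplectic map that covers the identity has the form $(q+\nabla h(p),p)$, so it is a shear. To prove Theorem 1.6, it is therefore enough to bound the cost of the map covered by the time-one map of (1.3).

Call $\psi$ *elementary* if it adds to some coordinates $p_i$, $i\in I$, polynomials $g_i$ in the remaining coordinates. Such a map has cost at most 1, since it is covered by the shear with Hamiltonian $-\sum_{i\in I}q_ig_i$.

The first lemma adapts a device of Dennis and Vaserstein [10].

**Lemma 7.1.** *Write $p=(y,z)$. If $L(z)$ is a lower unitriangular polynomial matrix, then $(y,z)\mapsto(L(z)y,z)$ has cost at most 14.*

**Proof.** The first subdiagonal is additive under products of such matrices. So we can make it zero with two elementary maps, which change the even and the odd coordinates of $y$, respectively.

Let $T$ be the lower unipotent Jordan block, and write $L=(LT)T^{-1}$. It remains to show that the cost is at most 6 when all entries on the first subdiagonal of $L$ equal 1.

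In this case $L=GTG^{-1}$, where $G$ is the unitriangular matrix with columns $(L-\mathrm I)^je_1$. Let $T_2$ be the antidiagonal permutation matrix. Then $T_1=TT_2$ is symmetric, and

$$L=S_1S_2,\qquad S_1=GT_1G^\top,\qquad S_2=(G^{-1})^\top T_2G^{-1}.$$

Both factors are symmetric and have polynomial inverses.

Let $\eta$ be the position variable conjugate to $y$, and let $S(z)$ be symmetric with polynomial inverse. The Hamiltonians $\frac12y^\top Sy$ and $\frac12\eta^\top S^{-1}\eta$ generate shears that fix $z$. They act on $(\eta,y)$ by $\eta\mapsto\eta+Sy$ and $y\mapsto y-S^{-1}\eta$. Applying the first, the second, and the first again gives $(\eta,y)\mapsto(Sy,-S^{-1}\eta)$. Doing this with $S=S_2$, and then with $S=-S_1^{-1}$, sends $y$ to $Ly$. QED

The next lemma uses a spare block of coordinates $y$. It rests on Andersén's observation [11] that divergence-free polynomial vector fields are sums of shear fields. Nilpotency turns such a sum into an exact finite product.

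**Lemma 7.2.** *Write $p=(x,y,z)$ with $x,y\in\mathbb R^r$. Let $\mu$ be a symmetric $d$-linear product on $\mathbb R^r$, $d\ge2$, depending polynomially on $z$, and let $g(x)=\mu(x,\dots,x)$. Assume that $Dg$ is strictly lower triangular, and that every iterated product of more than $c$ vectors from a plane vanishes. Then the time-one map of $\dot x=g(x)$, $\dot y=\dot z=0$ has cost bounded in terms of $d$ and $c$ only.*

**Proof.** Let $\mathcal F$ be the free algebra with a symmetric $d$-linear product on two generators $x,y$, modulo all products of more than $c$ factors. A derivation of $\mathcal F$ is given by the pair of its values on $x$ and $y$. The pairs without linear terms form a finite-dimensional nilpotent Lie algebra $\mathfrak n$. The group $\exp\mathfrak n$ consists of substitutions in $x,y$.

By assumption, elements of $\mathcal F$ can be evaluated in $(\mathbb R^r,\mu)$. This turns derivations into vector fields, their exponentials into flows, and identities in $\exp\mathfrak n$ into identities between polynomial maps.

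Consider the following elements of $\mathfrak n$:

$$\xi_\lambda=\big(-\lambda g(x+\lambda y),\ g(x+\lambda y)\big),\qquad \zeta=\big(0,\ Dg(x)y\big).$$

We have $(g(x),0)=\zeta-\partial_\lambda\xi_\lambda|_{\lambda=0}$. Since $\xi_\lambda$ is a polynomial of degree at most $d+1$ in $\lambda$, this is a linear combination of $\zeta,\xi_0,\dots,\xi_{d+1}$.

The one-parameter groups of these elements generate the connected subgroup whose Lie algebra they generate. So $\exp(g(x),0)$ is a finite product of elements $\exp(t\zeta)$ and $\exp(t\xi_j)$. This is an identity in $\exp\mathfrak n$, so its length depends only on $d$ and $c$.

After evaluation, $\exp(t\xi_j)$ is elementary in the coordinates $(x+jy,y,z)$. The map $\exp(t\zeta)$ is $y\mapsto e^{tDg(x)}y$, to which Lemma 7.1 applies. QED

We will apply this to the triple product of Section 2, and also to the following bilinear product, known in Jordan theory as a homotope.

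**Lemma 7.3.** *In the setting of Section 2, fix $w\in E$ and put $x\circ y=\langle x,w,y\rangle$. Then every iterated $\circ$-product of at least 27 vectors from a plane vanishes.*

**Proof.** Let $L_x=R_{xw}$, and let $T$ be the range of $R_w$. By (2.3), each $L_x$ anticommutes with $R_w$, so $T$ is an ideal for $\circ$. By (2.2) we have $[R_x,R_w]=2L_{x\circ x}$. Together with (2.3), this gives

$$L_{x\circ x}+2L_x^2=-R_wR_x.$$

Applying this to $x$ shows that $E/T$ is a Jacobi–Jordan algebra. So (5.1) holds on $E/T$.

Let $x,y$ span the plane, and consider words in $L_x,L_y$ acting on $E/T$, ordered lexicographically with $x<y$. Use $L_a^3=0$ for $a=x,\ y,\ x\pm y,\ x\circ y$. These relations express each of the words

$$xxx,\quad yyy,\quad yxx,\quad yyx,\quad yxyxyx$$

as a combination of smaller words of the same length. A word that avoids all five has the form $x^i(yx)^jy^l$ with $i,j,l\le2$. Hence all words of length at least 9 vanish on $E/T$.

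By (5.1), if $a$ is a product of $j$ factors from $\{x,y\}$, then $L_a$ acts on $E/T$ as a combination of words of length $j$. So any composition $L_{a_1}\cdots L_{a_s}$ involving at least 9 factors in total maps $E$ into $T$. It also annihilates $T$, since it commutes with $R_w$ up to sign and $R_wT=0$.

Now take a product of at least 27 factors from $\{x,y\}$. Passing repeatedly to the larger of the two subproducts, we find a subproduct with between 10 and 18 factors. It lies in $T$. The remaining multiplications involve at least 9 factors, so they annihilate it. QED

**Proof of Theorem 1.6.** By Theorem 1.5 we may assume that $H$ has the form (1.3). Then $\tilde H$ is triangular as well, with $p_0$ as the first momentum. Its triple product descends to the space of momenta $(p_0,\dots,p_n)$, where all the maps $R_{ab}$ are strictly lower triangular. The identities of Section 2 and Lemmas 2.2 and 7.3 pass to this quotient.

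Let $f(p)=\langle p,p,p\rangle$. We have to bound the cost of $\phi=\mathrm I+f$, with $p_0$ fixed at the value 1.

Divide $1,\dots,n$ into at most four single indices, followed by five consecutive blocks of length $\lfloor n/5\rfloor$. By triangularity, $\phi$ can be carried out one piece at a time, starting with the last. The steps for single indices are elementary. So it suffices to bound the cost of the step for one block.

Factor out the coordinates after this block, and write a point as $z+x$. Here $x$ lies in the block, which is now an ideal, and $z$ consists of the earlier coordinates. The step is the map

$$\psi(x)=x+3R_zx+3R_xz+f(x),$$

followed by translation by the block component of $f(z)$. This translation is elementary.

Let $\Psi_w$ be the time-one map of $\dot x=R_xw$ on the block. By (2.3),

$$R_{xw'}R_xw=-R_x\langle x,w,w'\rangle$$

is symmetric in $w,w'$. So these vector fields commute, and $\Psi_{w+w'}=\Psi_w\circ\Psi_{w'}$. We claim that

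$$\psi=(\mathrm I+3R_z)\circ\Psi_w\circ(\mathrm I+f),\qquad w=3z-3f(z).\tag{7.1}$$

Expand the right side, using $\Psi_w(x)=x+R_xw+R_{xw}R_xw+\cdots$. By Lemma 2.2, all products of seven or more factors from $\{x,z\}$ vanish. The terms with one or three factors give $\psi(x)$. The terms with five factors are

$$6R_{f(x),x}z+\big(9R_{xz}R_xz+3R_zf(x)\big)+\big(9R_zR_xz-3R_xf(z)\big).$$

By (2.3) and (2.4),

$$R_{f(x),x}=0,\qquad R_zf(x)=3R_xR_{xz}z=-3R_{xz}R_xz,\qquad R_xf(z)=3R_zR_xz.$$

So these terms cancel, and (7.1) holds.

It remains to bound the cost of each factor in (7.1). For $\mathrm I+3R_z$ we use Lemma 7.1.

The factor $\mathrm I+f$ is the time-one map of $\dot x=f(x)$ on the block. By Lemma 2.2, we can apply Lemma 7.2 with $d=3$ and $c=5$, taking for $y$ any other block.

Finally, $w$ has degree at most 3 in $z$, so each of its monomials omits at least one of the other four blocks. Write $w=w_1+\dots+w_4$, where $w_j$ does not involve the $j$-th of these blocks. By Lemma 7.3, we can apply Lemma 7.2 to $\Psi_{w_j}$ with $d=2$ and $c=26$, taking this block for $y$. This bounds the cost of $\Psi_w=\Psi_{w_1}\circ\dots\circ\Psi_{w_4}$.

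None of these bounds depends on $n$ or on $H$. QED
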